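\documentclass[twoside]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\ee}{\mathtt{e}}
\newcommand{\mm}{\mathtt{m}}
\newcommand{\hh}{\mathtt{h}}
\newcommand{\rr}{\mathtt{r}}
\newcommand{\oo}{\mathtt{o}}
\newcommand{\nn}{\mathtt{n}}
\begin{document}

\title{On the scope of generalized Van-Benthem-type characterizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} Olkhovikov used asimulations to characterize the
fragments of first-order logic generated over bounded lattices by
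finitely many guarded connectives of degree at most $1$ and regular
connectives of degree $2$. He asked whether other guarded connectives
can be admitted. We show that, up to nullary connectives, his
asimulations characterize no other finitely generated fragment. With a
weaker notion of asimulation we extend the characterization to
connectives of all degrees, also over finite models, provided that the
fragment defines certain nullary connectives. This proviso is automatic
in degree $2$ for non-constant cores, and is not needed over serial
models. In general it cannot be dropped: some finitely generated
guarded fragments are not characterized by any structural class of
relations.
\end{quote}

\begin{quote}
{\bf Keywords.} model theory, modal logic, guarded connective,
asimulation, finite models, Van Benthem's theorem.
\end{quote}

Van Benthem's theorem \cite{vB} identifies modal logic with the
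bisimulation-invariant part of first-order logic, and Rosen \cite{Ro}
proved the same for finite models. Analogues are known for many logics
without classical negation, among them positive modal logic \cite{KR},
intuitionistic logic \cite{Ol13} and logics with negative modalities
\cite{GMS}. Olkhovikov \cite{Ol} gave a uniform treatment. He attached a
notion of asimulation to every finite set of guarded connectives, and
proved the characterization theorem when the set contains $\wedge, \vee,
\top, \bot$ and all its members are \emph{standard}, that is, of degree
at most $1$ or regular of degree $2$. He asked whether the theorem
extends to other connectives of degree $2$, conjecturing that there are
few of these, and whether it extends to higher degrees at all.

Later work on composite connectives includes Aucher's Van Benthem
theorem \cite{Au}, which is restricted to so-called uniform connectives.
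Ding and Yang \cite{DY} define bisimulations for arbitrary bundled
modalities and prove a Hennessy--Milner theorem for them.

We answer Olkhovikov's questions in three steps. First, we use
\emph{weak asimulations} to characterize every \emph{grounded} guarded
fragment, with no bound on the number or the degrees of its connectives,
over all models and over finite models (Theorem \ref{T:main}). All
connectives of degree $2$ with non-constant cores are covered, and every
fragment becomes grounded when some nullary connectives are added. Over
serial models the result holds for all guarded fragments. Second, we
determine exactly which finitely generated fragments the original
asimulations characterize (Theorem \ref{T:old}). It follows that no
non-standard connective can be added on its own to the lattice
connectives, so a change of notion is unavoidable. Third, we show that
no choice of a structural class of relations makes the theorem true for
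all guarded fragments (Theorem \ref{T:counter}).

The idea behind weak asimulations is not ours. They are an ordered
variant of the set-based bisimulations and simulations of neighbourhood
semantics and coalgebra \cite{HKP,GS}; the approach of \cite{DY} also
goes through neighbourhood semantics. Using the theorems of Van Benthem
and Rosen to reduce a preservation problem to one about modal formulas
is also a familiar device, see e.g.\ \cite{BCY}.

Sections \ref{S:Prel} and \ref{S:bool} set up notation and introduce
grounded fragments. Section \ref{S:Asim} defines and compares the two
kinds of asimulation. Sections \ref{S:Trunc}, \ref{S:Cut} and
\ref{S:Ex} contain the lemmas for the three theorems, which are stated
and proved in Section \ref{S:Main}. Section \ref{S:Con} discusses what
remains open.

\section{Preliminaries}\label{S:Prel}

The correspondence language is the first-order language with binary
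predicates $R_1, R_2, \ldots$ and unary predicates $P_1, P_2,\ldots$.
We call the binary predicates \emph{letters}. We call the formulas
$P_i(x)$ \emph{atoms} and denote them by $p, q$. A pair in the
interpretation of a letter $s$ is an \emph{$s$-edge}. For a word $u$, a
point $b$ is a \emph{$u$-successor} of $a$ if some path from $a$ to $b$
spells $u$. A model is \emph{serial} if every point has an $s$-successor
for every letter $s$.

We use modal notation: $[u]\psi$ and $\dia{u}\psi$ say that all,
respectively some, $u$-successors satisfy $\psi$. For empty $u$ both
mean $\psi$. \emph{Modal formulas} are built from atoms by these boxes
and diamonds and the Boolean connectives. In the \emph{depth} of such a
formula, $[u]$ and $\dia{u}$ count for the length $|u|$. Logical
equivalence is denoted by $\equiv$.

In this notation a \emph{guarded connective} in the sense of \cite{Ol}
has the form
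\begin{equation}\label{E:gc}
\mu = Q_1\ldots Q_k f(p_1,\ldots,p_n).
\end{equation}
Here $f$ is a Boolean function, the \emph{core} of $\mu$; each $Q_i$ is
$[u_i]$ or $\dia{u_i}$ for a non-empty word $u_i$; and boxes alternate
with diamonds. As in \cite{Ol}, $Q_kf$ may not be $[u]\top$ or
$\dia{u}\bot$. The \emph{degree} of $\mu$ is $k$ and its \emph{length}
is $|u_1\ldots u_k|$. We call $\mu$ \emph{nullary} if $f$ is constant.

Throughout, $\MM$ is a set of guarded connectives which contains
$\wedge,\vee,\top,\bot$. The \emph{guarded fragment} $\LL(\MM)$ is the
closure of the set of atoms under the connectives in $\MM$. A formula or
connective is \emph{definable} in $\MM$ if it is equivalent to a member
of $\LL(\MM)$. We write $a \sqsubseteq b$ if every formula of $\LL(\MM)$
true at $a$ is true at $b$. Within a fixed model we let connectives act
on sets of points, and we identify a formula with its extension.

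We use the following known result.

\begin{lemma}\label{L:vB}
Let $\varkappa$ be the class of all models, of all finite models, or of
all serial models. If $\varphi(x)$ is invariant under bisimulations
between models in $\varkappa$, then it is equivalent over $\varkappa$ to
a modal formula.
\end{lemma}

The first case is due to Van Benthem \cite{vB}, and the second to Rosen
\cite{Ro} (applied to the finite vocabulary of $\varphi$). The third is
an instance of the standard relativization of Van Benthem's theorem to
first-order axiomatizable classes, see e.g.\ \cite{DO}.

\section{Grounded fragments and Boolean functions}\label{S:bool}

We recall some terms from \cite{Ol}. A Boolean function is a \emph{rest}
function if it is neither monotone nor anti-monotone. It is $TFT$ if it
takes the values $1,0,1$ on some tuples $\bar a<\bar b<\bar c$, and $FTF$
if it takes the values $0,1,0$ on some such tuples. The \emph{regular}
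connectives of degree $2$ are $[u]\dia{v}f$ with $f$ non-constant and
not $FTF$, and $\dia{u}[v]f$ with $f$ non-constant and not $TFT$. These
and the connectives of degree at most $1$ are \emph{standard}.

The next lemma restates facts from \cite[Section 2]{Ol}. We write
$\overline{Y}$ for the complement of $Y$.

\begin{lemma}\label{L:bool}
Let $\CC$ be a family of subsets of $U$ which contains $\emptyset$ and
$U$ and is closed under $\cap$ and $\cup$. Let $f$ be non-constant, let
$f[\CC]$ be the set of its values on arguments from $\CC$, and let $X,Y$
range over $\CC$.
\begin{enumerate}
\item If $f$ is not anti-monotone, then $f[\CC]$ contains every $X$. If
$f$ is not monotone, then it contains every $\overline Y$. If $f$ is
monotone or anti-monotone, then it contains nothing else.
\item If $f$ is $TFT$, then $f[\CC]$ contains every $X\cup\overline Y$.
If $f$ is $FTF$, then it contains every $X\cap\overline Y$.
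\item If $f$ is not $TFT$, then every member of $f[\CC]$ has the form
$X\cap\overline Y$. If $f$ is not $FTF$, then every member has the form
$X\cup\overline Y$.
\item Every rest function is $TFT$ or $FTF$.
\end{enumerate}
The same holds, up to equivalence, with $\LL(\MM)$ in place of $\CC$.
\end{lemma}
\begin{proof}
(Part 1) Given $\bar a<\bar b$ with $f(\bar a)\ne f(\bar b)$, substitute
$U$ where $a_i=1$, $\emptyset$ where $b_i=0$, and $X$ elsewhere. The last
claim holds because monotone functions are lattice terms.

(Part 2) Let $\bar a<\bar b<\bar c$ witness $TFT$. Substitute $U$ where
$a_i=1$, $X\cup Y$ where $a_i<b_i$, $X$ where $b_i<c_i$, and $\emptyset$
elsewhere. The value is $X\cup\overline Y$.

(Part 3) If $f$ is not $TFT$, then $f^{-1}(1)$ is the intersection of
its upward closure and its downward closure. The claims about $FTF$ in
Parts 2 and 3 follow by passing to $\neg f$.

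(Part 4) If $f(\bar 0)=0$ and $f$ is not $FTF$, then $f$ is monotone. If
$f(\bar 0)=1$ and $f$ is not $TFT$, then $f$ is anti-monotone.
\end{proof}

\begin{definition}
The \emph{stumps} of the connective \eqref{E:gc} are the nullary
connectives $Q_1\ldots Q_ic_i$ for $1\le i<k$, where $c_i$ is $\bot$ if
$Q_i$ is a box and $\top$ otherwise. The set $\MM$ is \emph{grounded} if
all stumps of its members are definable in $\MM$.
\end{definition}

\begin{example}\label{Ex:ground}
1. Connectives of degree at most $1$ have no stumps. The only stump of
$[u]\dia{v}f$ is $[u]\bot$. If $f$ is non-constant, this stump is
obtained by substituting constants which falsify $f$. The case of
$\dia{u}[v]f$ is dual. So $\MM$ is grounded whenever its members have
degree at most $2$ and those of degree $2$ are not nullary. This covers
all sets of standard connectives, and also non-standard connectives such
as $[r]\dia{s}(p\wedge\neg q)$.

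2. The stumps of $[r]\dia{s}[t]p$ are $[r]\bot$ and $[r]\dia{s}\top$. A
stump of a stump of $\mu$ is a stump of $\mu$, so every set becomes
grounded when the stumps of its members are added to it.
\end{example}

\section{Asimulations and weak asimulations}\label{S:Asim}

Let $B,B'$ be binary relations on a model. A set $X$ is
\emph{$B$-closed} if $a\in X$ and $a\mathrel{B}b$ imply $b\in X$. The
pair $(B,B')$ satisfies the \emph{$[u]$-condition} if, whenever
$a\mathrel{B}b$, for every $u$-successor $d$ of $b$ there is a
$u$-successor $c$ of $a$ with $c\mathrel{B'}d$. It satisfies the
\emph{$\dia{u}$-condition} if, whenever $a\mathrel{B}b$, for every
$u$-successor $c$ of $a$ there is a $u$-successor $d$ of $b$ with
$c\mathrel{B'}d$. Unwinding the definitions gives the following.

\begin{lemma}\label{L:cond}
\begin{enumerate}
\item If $(B,B')$ satisfies the $Q$-condition and $X$ is $B'$-closed,
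then $QX$ is $B$-closed.
\item If $[u]\{c\mid \text{not } c\mathrel{B'}d\}$ is $B$-closed for
every $d$, then $(B,B')$ satisfies the $[u]$-condition. If
$\dia{u}\{d\mid c\mathrel{B'}d\}$ is $B$-closed for every $c$, then
$(B,B')$ satisfies the $\dia{u}$-condition.
\end{enumerate}
\end{lemma}

Let $\mu$ be as in \eqref{E:gc} with $k\ge1$, and let $A$ be a relation.
The \emph{base relations} of $\mu$ for $A$ are:
\begin{itemize}
\item the universal relation, if $f$ is constant;
\item $A$, if $f$ is non-constant and monotone;
\item $A^{-1}$, if $f$ is non-constant and anti-monotone;
\item both $A$ and $A^{-1}$ in the \emph{special} case, where $f$ is a
rest function and either $Q_k$ is a box and $f$ is not $TFT$, or $Q_k$
is a diamond and $f$ is not $FTF$;
\item $A\cap A^{-1}$ otherwise.
\end{itemize}
Let $M_1,M_2$ be models with disjoint domains $U_1,U_2$, and put
$W=(U_1\times U_2)\cup(U_2\times U_1)$. In our notation, Definition 2 of
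\cite{Ol} reads as follows.

\begin{definition}\label{D:asim}
An \emph{$\MM$-asimulation} between $M_1$ and $M_2$ is a non-empty
relation $A\subseteq W$ such that:
\begin{enumerate}
\item all atoms are $A$-closed;
\item $A$ is symmetric if $\MM$ has a non-monotone member of degree $0$;
\item for every $\mu\in\MM$ of degree $k\geq 1$ there are relations
$A=A_0,A_1,\ldots,A_{k-1}\subseteq W$ such that $(A_{i-1},A_i)$
satisfies the $Q_i$-condition for $1\le i<k$, and $(A_{k-1},B)$
satisfies the $Q_k$-condition for every base relation $B$ of $\mu$ for
$A$.
\end{enumerate}
\end{definition}

\begin{definition}\label{D:weak}
A binary relation $A$ on a model is a \emph{weak $\MM$-asimulation} if
all atoms are $A$-closed and every connective in $\MM$ sends tuples of
$A$-closed sets to $A$-closed sets. A weak $\MM$-asimulation
\emph{between} $M_1$ and $M_2$ is one on their disjoint union.
\end{definition}

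A formula $\varphi(x)$ is \emph{invariant} under relations of a given
kind if $M_1,a\models\varphi$ implies $M_2,b\models\varphi$ whenever
$a\mathrel{A}b$ for some relation $A$ of this kind between $M_1$ and
$M_2$. It is invariant \emph{over} $\varkappa$ if this holds for
$M_1,M_2\in\varkappa$. The relations \emph{characterize} $\LL(\MM)$ if
the invariant formulas are exactly those definable in $\MM$. By
induction, all formulas of $\LL(\MM)$ are invariant under weak
$\MM$-asimulations.

\begin{lemma}\label{L:sound}
In the notation of Definition \ref{D:asim}, if the sets $\bar X$ are
$A$-closed and $1\le i\le k$, then $Q_i\ldots Q_kf(\bar X)$ is
$A_{i-1}$-closed. Every $\MM$-asimulation is a weak $\MM$-asimulation.
\end{lemma}
\begin{proof}
By Lemma \ref{L:cond}.1 it is enough to treat $i=k$. Outside the special
case, $f(\bar X)$ is closed under the base relation, and Lemma
\ref{L:cond}.1 applies. In the special case with $Q_k$ a box, $f(\bar
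X)$ is the intersection of an $A$-closed set and an $A^{-1}$-closed set
by Lemma \ref{L:bool}.3, and $Q_k$ distributes over intersections.
Diamonds are dual. For the second claim take $i=1$; connectives of
degree $0$ are covered by clause 2 of Definition \ref{D:asim}.
\end{proof}

Call a class of pairs $(N,A)$, where $A$ is a binary relation on the
model $N$, \emph{structural} for $\MM$ if it has two properties. First,
for each pair in the class, all formulas of $\LL(\MM)$ are $A$-closed in
$N$. Second, a pair stays in the class when the atoms are reinterpreted
by arbitrary $A$-closed sets. The second property holds for every notion
of simulation which mentions atoms only to require that they be
preserved.

\begin{lemma}\label{L:max}
Weak $\MM$-asimulations form the largest structural class for $\MM$.
\end{lemma}
\begin{proof}
They clearly form a structural class. Let $(N,A)$ belong to a structural
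class, let $\mu\in\MM$, and let the sets $\bar X$ be $A$-closed.
Reinterpreting $\bar p$ as $\bar X$ shows that $\mu(\bar X)$ is
$A$-closed.
\end{proof}

For a weak asimulation $A$ we write $\preceq$ for its reflexive and
transitive closure. It has the same closed sets as $A$. Arbitrary unions
and intersections of closed sets are closed, and so are the sets $\{d\mid
c\preceq d\}$ and $\{c\mid c\not\preceq d\}$.

\begin{lemma}\label{L:upgrade}
Let $\MM$ be a grounded set of standard and nullary connectives. If $A$
is a weak $\MM$-asimulation between $M_1$ and $M_2$ which meets $W$,
then ${\preceq}\cap W$ is an $\MM$-asimulation.
\end{lemma}
\begin{proof}
Let $U=U_1\cup U_2$ and let $\CC$ be the family of $A$-closed sets.
Successors of a point lie in its own model. So it is enough to verify
Definition \ref{D:asim} for $\preceq$ with relations on $U$, and then to
intersect all these relations with $W$. If $\MM$ has a non-monotone
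member of degree $0$, then $\CC$ is closed under complements by Lemma
\ref{L:bool}.1, so $\preceq$ is symmetric.

Let $\mu\in\MM$ have degree $k\geq1$, and let $B$ be a base relation of
$\mu$ for $\preceq$. Then
\begin{equation}\label{E:base}
\begin{aligned}
\{c\mid\text{not }c\mathrel{B}d\}&\in f[\CC] &&\text{if $Q_k$ is a box,}\\
\{d\mid c\mathrel{B}d\}&\in f[\CC] &&\text{if $Q_k$ is a diamond.}
\end{aligned}
\end{equation}
Indeed, for constant $f$ these sets are $\emptyset$ and $U$
respectively, which is the value of $f$. For $B={\preceq}$ they belong
to $\CC$, and for $B={\succeq}$ their complements do. For
$B={\preceq}\cap{\succeq}$ they have the forms $X\cup\overline Y$ and
$X\cap\overline Y$ respectively, with $X,Y\in\CC$. So \eqref{E:base}
follows from Parts 1 and 2 of Lemma \ref{L:bool}.

For a family $\DD$ of sets, write $c\le_\DD d$ if every member of $\DD$
which contains $c$ contains $d$. If $\DD$ is closed under arbitrary
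unions, then it contains $\{c\mid c\not\le_\DD d\}$. If it is closed
under arbitrary intersections, then it contains $\{d\mid c\le_\DD d\}$.

\emph{Case 1}. $k=1$. Apply \eqref{E:base} and Lemma \ref{L:cond}.2.

\emph{Case 2}. $\mu=[u]\dia{v}f$ is regular. Put $\DD=\{\dia{v}X\mid X\in
f[\CC]\}$ and $A_1={\le_\DD}$. By \eqref{E:base} and Lemma
\ref{L:cond}.2, $(A_1,B)$ satisfies the $\dia{v}$-condition. By Lemma
\ref{L:bool}, $f[\CC]$ consists of all sets $X$, or all sets $\overline
Y$, or all sets $X\cup\overline Y$, with $X,Y\in\CC$. Hence $f[\CC]$ and
$\DD$ are closed under arbitrary unions. Since $[u]$ maps $\DD$ into
$\CC$, Lemma \ref{L:cond}.2 gives the $[u]$-condition for
$(\preceq,A_1)$. The regular connectives $\dia{u}[v]f$ are dual.

\emph{Case 3}. $\mu$ is nullary. Put $\DD_k=\{\emptyset,U\}$ and
$\DD_{i-1}=\{\emptyset,U\}\cup\{Q_iX\mid X\in\DD_i\}$. Each $\DD_i$ is a
finite chain, hence closed under unions and intersections. Every member
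of $\DD_0$ is the extension of $\top$, $\bot$, $\mu$ or a stump of
$\mu$, so $\DD_0\subseteq\CC$. By Lemma \ref{L:cond}.2, the relations
$A_i={\le_{\DD_i}}$ for $1\le i<k$ are as required.
\end{proof}

\section{Weak asimulations over truncated models}\label{S:Trunc}

Where \cite{Ol} uses saturated models, we use finite trees. Fix a finite
set $\Theta$ of letters and atoms. Let $T_d(M,a)$ be the unravelling of
$M$ from $a$, restricted to paths of length at most $d$ with letters in
$\Theta$, and with all atoms outside $\Theta$ made false. Let
$T^*_d(M,a)$ be the following serial extension of it. Add a \emph{sink}
at which all atoms are false. For every letter $s$, draw an $s$-edge to
the sink from every point which has no $s$-successor, including the sink
itself.

We evaluate formulas at the roots. A modal formula over $\Theta$ of
depth at most $d$ has the same value in $T_d(M,a)$ as at $(M,a)$. For
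serial $M$ the same is true of $T^*_d(M,a)$.

\begin{lemma}\label{L:trunc}
Let $\psi\in\LL(\MM)$ and $d\ge0$.
\begin{enumerate}
\item There is a formula $\psi^d$, built from atoms, members of $\MM$ of
length at most $d$, and stumps of members of $\MM$, such that for all
$M,a$:
$$T_d(M,a)\models\psi \iff M,a\models\psi^d.$$
\item There is $\psi^{*d}\in\LL(\MM)$ such that for all serial $M$ and
all $a$:
$$T^*_d(M,a)\models\psi \iff M,a\models\psi^{*d}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\psi$, for all $d$ at once. Atoms in $\Theta$ are
left unchanged, and other atoms become $\bot$. Let
$\psi=\mu(\psi_1,\ldots,\psi_n)$ with $\mu$ as in \eqref{E:gc}. Call a
word \emph{short} if it is over $\Theta$ and has length at most $d$.

\emph{Case 1}. $u_1\ldots u_k$ is short, of length $l$. The subtree
rooted at a path of length $l$ ending in $b$ is a copy of
$T_{d-l}(M,b)$. So we can put
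$\psi^d=\mu(\psi_1^{d-l},\ldots,\psi_n^{d-l})$. The same works for
$\psi^{*d}$, since for serial $M$ no short word leads from the root to
the sink.

\emph{Case 2}. Otherwise, let $j$ be least such that $u_1\ldots u_j$ is
not short. In $T_d(M,a)$, no $u_1\ldots u_{j-1}$-successor of the root
has a $u_j$-successor. So at the root $\psi$ has the value of $Q_1\ldots
Q_{j-1}c$, where $c$ is $\top$ if $Q_j$ is a box and $\bot$ otherwise.
This formula is $\top$, $\bot$ or a stump of $\mu$. It is over $\Theta$
and has depth at most $d$, so it serves as $\psi^d$. In $T^*_d(M,a)$
every path from the root spelling $u_1\ldots u_k$ ends in the sink. By
seriality, $\psi$ has the value which $f(\psi_1,\ldots,\psi_n)$ has at
the sink. This value does not depend on $M$ or $a$, so $\top$ or $\bot$
serves as $\psi^{*d}$.
\end{proof}

\begin{corollary}\label{C:short}
If a modal formula of depth at most $d$ is equivalent to
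$g(\psi_1,\ldots,\psi_n)$, where $g$ is Boolean and
$\psi_i\in\LL(\MM)$, then it is equivalent to
$g(\psi^d_1,\ldots,\psi^d_n)$, provided that $\Theta$ contains its
vocabulary.
\end{corollary}

\begin{lemma}\label{L:finite}
On a finite model, $\sqsubseteq$ is a weak $\MM$-asimulation.
\end{lemma}
\begin{proof}
Let $X$ be $\sqsubseteq$-closed. For $a\in X$ and $b\notin X$ choose
$\psi_{ab}\in\LL(\MM)$ true at $a$ and false at $b$. Then $X$ is the
extension of $\bigvee_{a\in X}\bigwedge_{b\notin X}\psi_{ab}$. So the
$\sqsubseteq$-closed sets are exactly the extensions of the formulas of
$\LL(\MM)$.
\end{proof}

\section{Decomposition of definable formulas}\label{S:Cut}

In this section $\MM$ is finite and $n$ bounds the arities of its
members. We show that a definable formula $[u]\dia{v}\xi$ can usually be
split into definable parts at some position in $v$.

Let $L^+$ be the set of definable formulas, and $L^-$ the set of
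formulas with definable negations. A \emph{tail} is a possibly empty
string of one-letter boxes and diamonds followed by a Boolean function
of arity at most $n$. Its \emph{instances} arise by substituting members
of $\LL(\MM)$ for the arguments. Every member of $\MM$ can be written as
a tail, and so can its negation.

Let $Z$ be a set of points of a model, $b$ a point, and $u=s_l\ldots
s_1$ a non-empty word. The \emph{$u$-ladder over $(Z,b)$} consists of
new points $t_i,t'_i$ for $1\le i\le l$, at which all atoms are false.
Put $Z_0=Z$, $t'_0=b$, and $Z_i=\{t_i\}$ for $i\geq1$. Only $s_i$-edges
leave $t_i$ and $t_i'$. Those from $t_i$ lead to the points of
$Z_{i-1}$, and those from $t'_i$ to the points of
$Z_{i-1}\cup\{t'_{i-1}\}$. Thus the sets of $u$-successors of $t_l$ and
$t'_l$ are $Z$ and $Z\cup\{b\}$. For a one-letter box or diamond $Q$ and
$i\geq 1$ we have:
\begin{equation}\label{E:rung}
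\parbox{0.83\textwidth}{if $Q\chi$ is true at $t_i$ and false at $t'_i$,
then $Q=[s_i]$, and $\chi$ is true throughout $Z_{i-1}$ and false at
$t'_{i-1}$.}
\end{equation}
The dual statement holds with $\dia{s_i}$ and with `true' and `false'
exchanged.

\begin{lemma}\label{L:ladder}
Let $\varepsilon\in\{+,-\}$, and let some formula in $L^\varepsilon$ be
true at $t_l$ and false at $t'_l$. Then there is a tail $\tau$ such that
$[u]\chi\in L^\varepsilon$ for every instance $\chi$ of $\tau$, and some
instance of $\tau$ is true throughout $Z$ and false at $b$.
\end{lemma}
\begin{proof}
By downward induction on $i$ we find a tail $\tau$ such that $[s_l\ldots
s_{i+1}]\chi\in L^\varepsilon$ for all its instances $\chi$, and some
instance is true throughout $Z_i$ and false at $t'_i$. For $i=l$ take
$p$ or $\neg p$. Suppose that $\tau$ is given for some $i\ge1$. If it
begins with a box or a diamond, we remove this operator and use
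\eqref{E:rung}.

Otherwise $\tau$ is a Boolean function $g$, and some $g(\bar\psi)$ is
true at $t_i$ and false at $t_i'$. Change the values of the arguments
from those at $t_i$ to those at $t'_i$, one at a time. At some change,
say that of $\psi_j$, the value of $g$ drops. Freezing the other
arguments at this moment turns $g$ into $p$ or $\neg p$, which we write
as $\pm p$. Then $\pm\psi_j$ is true at $t_i$ and false at $t'_i$.
Moreover, $\pm\psi$ is equivalent to an instance of $g$ for every
$\psi\in\LL(\MM)$.

The formula $\psi_j$ is not an atom, so it is an instance of some
$\lambda\in\MM$. Hence the tail $\pm\lambda$ also has both properties
required at stage $i$, and we replace $\tau$ by it. Each repetition of
this step passes to a proper subformula, so we eventually reach a tail
which begins with a box or a diamond.
\end{proof}

\begin{lemma}\label{L:cut}
Let $u,v$ be non-empty words and let $\xi$ be a modal formula which is
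not equivalent to any modal formula $[s]\chi$ or $\dia{s}\chi$ with $s$ a
letter. If $[u]\dia{v}\xi$ is definable, then there are a factorization
$v=v_1v_2$, with either factor possibly empty, a Boolean function $g$ of
arity at most $n$, and formulas $\bar\psi$ in $\LL(\MM)$, such that
$$
[u]\dia{v_1}g(\bar p)\text{ is definable}\qquad\text{and}\qquad
\dia{v_2}\xi\equiv g(\bar\psi).
$$
The same holds with boxes and diamonds exchanged.
\end{lemma}
\begin{proof}
Take a model $N$ in which every satisfiable set of modal formulas is
true at some point. Let $K$ be the extension of $\xi$ and $Z$ its
complement. Both are non-empty, since $\top\equiv[s]\top$ and
$\bot\equiv\dia{s}\bot$. For each $b\in K$ add a $v$-ladder over
$(Z,b)$. Write its points as $c_i$ and $c_i^b$, where the points $c_i$
are shared by all these ladders. Then add a $u$-ladder over
$(\{c^b_{|v|}\mid b\in K\},c_{|v|})$. The formula $[u]\dia{v}\xi$ is true
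at its point $t_{|u|}$ and false at $t'_{|u|}$. Lemma \ref{L:ladder}
gives a tail $\tau$ such that $[u]\tau$ is definable, and some instance
of $\tau$ is true at every $c^b_{|v|}$ and false at $c_{|v|}$.

By the dual of \eqref{E:rung}, the successive operators of $\tau$ are
diamonds spelling $v$, until either $v$ or the string of operators is
exhausted.

\emph{Case 1}. $\tau=\dia{v}\tau'$, and an instance of $\tau'$ is true
throughout $K$ and false throughout $Z$. By the choice of $N$, this
instance is equivalent to $\xi$. By the assumption on $\xi$, the tail
$\tau'$ is a Boolean function, and we take $v_2$ empty.

\emph{Case 2}. $\tau=\dia{v_1}g$, where $v=v_1v_2$ and $j=|v_2|\geq1$,
and an instance of $g$ is true at every $c_j^b$ and false at $c_j$. For
each $b\in K$, some argument of this instance distinguishes $c^b_j$ from
$c_j$. So there are a sign $\varepsilon_b$ and a formula $\theta_b\in
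L^{\varepsilon_b}$ which is true at $c^b_j$ and false at $c_j$.

If $g$ is not $TFT$, we can choose all $\varepsilon_b$ equal to a single
sign $\varepsilon$ such that every member of $L^\varepsilon$ is
equivalent to an instance of $g$. For monotone or anti-monotone $g$, let
$\theta_b$ be the instance itself. For a rest function $g$, the instance
is a conjunction of a member of $L^+$ and a member of $L^-$ by Lemma
\ref{L:bool}.3; let all $\theta_b$ be one conjunct which is false at
$c_j$. In both cases Lemma \ref{L:bool}.1 gives the claim about
$L^\varepsilon$.

Apply Lemma \ref{L:ladder} to $\neg\theta_b$ and the $v_2$-ladder over
$(Z,b)$, and negate the resulting instance. We get a modal formula
$\chi_b$, true at $b$ and false throughout $Z$, with $\dia{v_2}\chi_b\in
L^{\varepsilon_b}$. By the choice of $N$, each $\chi_b$ implies $\xi$,
and the set $\{\xi\}\cup\{\neg\chi_b\mid b\in K\}$ is unsatisfiable. By
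compactness, $\xi$ is equivalent to a finite disjunction of formulas
$\chi_b$. So $\dia{v_2}\xi$ is equivalent to a finite disjunction of
formulas $\dia{v_2}\chi_b$. If $g$ is not $TFT$, this disjunction lies
in $L^\varepsilon$. If $g$ is $TFT$, we use Lemma \ref{L:bool}.2. Either
way it is equivalent to an instance of $g$.

For the last claim, replace every connective $\lambda(\bar p)$ in $\MM$
by $\neg\lambda(\neg\bar p)$, and likewise for formulas.
\end{proof}

\section{A fragment which is not grounded}\label{S:Ex}

A weak asimulation may be forced to preserve sets which no formula
defines, such as the set of points at which an infinite path starts. We
construct two formulas which are separated by applying a connective to
such sets, but not by any formula of the fragment.

Take seven letters $\ee,\mm,\hh,1,2,3,4$, and put
$$
w_1=1234,\qquad w_2=2341,\qquad w_3=3412,\qquad w=4123.
$$
Let $\MM_0$ consist of $\wedge,\vee,\top,\bot$ and the following
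connectives, listed by their first letters:
$$
\begin{array}{ll}
\ee: & \mu_0=[\ee]\dia{\mm}(p\wedge\neg q),\quad \dia{\ee}p;\\
\mm: & [\mm]p,\quad [\mm1]\neg p,\quad [\mm12]\neg p;\\
\hh: & \lambda_1=\dia{\hh}\top,\quad \lambda_2=\dia{\hh\hh}\top;\\
1: & \dia{w_1}p,\quad [w_1]p;\\
2: & \dia{w_2}p;\\
3: & \dia{3}p,\quad [w_3]\neg p;\\
4: & \eta_1=\dia{w}[ww]\bot,\quad \eta_2=[www]\dia{w}\top.
\end{array}
$$
We also need four modal formulas without atoms:
\begin{align*}
\zeta&=\dia{3}[ww]\bot\wedge[3]\dia{w}\top\wedge[3ww]\dia{w}\top,\\
\zeta'&=[3w]\dia{w}\top,\\
\alpha&=[\ee\mm]\Bigl(\bigl((\lambda_1\vee\dia{1}\lambda_1)\to\lambda_2\bigr)\wedge[12]\zeta'\Bigr),\\
\beta&=\dia{\ee}[\mm](\lambda_1\wedge\neg\lambda_2)\wedge
[\ee]\dia{\mm}\Bigl((\neg\lambda_2\vee\dia{12}\zeta)\wedge([1]\lambda_1\vee[w_1^4]\bot)\Bigr).
\end{align*}
Since $3w=w_33$, we have $\zeta'\equiv[w_3][3]\dia{w}\top$, and the third
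conjunct of $\zeta$ is equivalent to $[w_3]\zeta'$.

\begin{lemma}\label{L:sep}
Let $A$ be a weak $\MM_0$-asimulation on a model. There are no points
$z\preceq z'$ with $z\models\alpha$ and $z'\models\beta$.
\end{lemma}
\begin{proof}
By Lemma \ref{L:cond}.2, the pair $(\preceq,\preceq)$ satisfies the
$\dia{\ee}$- and $[\mm]$-conditions, and $(\preceq,\succeq)$ satisfies
the $[\mm1]$-, $[\mm12]$- and $[w_3]$-conditions. We first show:
\begin{equation}\label{E:inf}
\text{if $g\preceq g'$, $g\models\zeta$ and $g'\models\zeta'$, then an
infinite $w_3$-path starts at $g$.}
\end{equation}
Some $3$-successor of $g$ satisfies $[ww]\bot\wedge\dia{w}\top$, and
hence $\eta_1\wedge\eta_2$. So $\dia{3}(\eta_1\wedge\eta_2)$ holds at
$g$, and therefore at $g'$. As $\eta_1\equiv\dia{412}\dia{3}[ww]\bot$ and
$\eta_2\equiv[412][3ww]\dia{w}\top$, the point $g'$ has a
$w_3$-successor $g_1$ satisfying the first and third conjuncts of
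$\zeta$. It satisfies the second because $g'\models\zeta'$. By the
$[w_3]$-condition, $g$ has a $w_3$-successor $g_1'$ with $g_1\preceq
g_1'$. Also $g'_1\models\zeta'$, because $g\models\zeta$. Thus
$(g_1,g_1')$ satisfies the hypotheses of \eqref{E:inf}. Iterating, we
obtain the $w_3$-path $g,g_1',g_2,g_3',\ldots$.

For $i=1,2$ let $I_i$ be the set of points at which an infinite
$w_i$-path starts, and put $F=\overline{I_1}$. Then $I_i$ is the
greatest fixed point of $\dia{w_i}$, and $F$ is the least fixed point of
$[w_1]$. Computing these fixed points by transfinite iteration shows
that $I_1$, $I_2$ and $F$ are $A$-closed. Put
$$
C=(\lambda_2\cup F)\setminus(\lambda_1\cap F).
$$
Since $\mu_0\in\MM_0$, the set $[\ee]\dia{\mm}C$ is $A$-closed.

Suppose that $z\preceq z'$, $z\models\alpha$ and $z'\models\beta$. No
point satisfying $\lambda_1\wedge\neg\lambda_2$ lies in $C$, so
$z'\notin[\ee]\dia{\mm}C$. We reach a contradiction by showing that every
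$\ee$-successor $y$ of $z$ has an $\mm$-successor in $C$. Choose an
$\ee$-successor $y'$ of $z'$ with $y\preceq y'$. Choose an
$\mm$-successor $a'$ of $y'$ as in the second conjunct of $\beta$.

\emph{Case 1}. $a'\in F$. Suppose that $a'$ has a $12$-successor $g$
satisfying $\zeta$. By the $[\mm12]$-condition, $g\preceq g'$ for some
$\mm12$-successor $g'$ of $y$, and $g'\models\zeta'$ by $\alpha$. Then
\eqref{E:inf} gives $a'\in I_1$, which is false. Hence
$a'\not\models\dia{12}\zeta$, and so $a'\models\neg\lambda_2$. By the
$[\mm]$-condition, $y$ has an $\mm$-successor $a\preceq a'$. Since $I_1$
and $\lambda_2$ are closed, $a\in F$ and $a\models\neg\lambda_2$. By
$\alpha$, also $a\models\neg\lambda_1$. So $a\in C$.

\emph{Case 2}. $a'\in I_1$. Then $[w_1^4]\bot$ fails at $a'$, so
$a'\models[1]\lambda_1$. Thus $a'$ has a $1$-successor in the closed set
$I_2\cap\lambda_1$. By the $[\mm1]$-condition, so does some
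$\mm$-successor $a$ of $y$. Then $a\in I_1$, and $a\models\lambda_2$ by
$\alpha$. So $a\in C$.
\end{proof}

\begin{lemma}\label{L:insep}
There is a model $N$, in which all atoms are false everywhere, with
points $z,z'$ such that $z\models\alpha$, $z'\models\beta$, and
$z\sqsubseteq z'$ with respect to $\MM_0$.
\end{lemma}
\begin{proof}
A connective with first letter $s$ has the same value at all points
without outgoing $s$-edges. Also, the connectives of degree $0$ in
$\MM_0$ are monotone. So, to prove $a\sqsubseteq b$ for points which
agree on atoms, it is enough to examine the connectives whose first
letter labels an edge leaving $a$ or $b$. We build $N$ in three steps.

\emph{Step 1}. Take points $g,g'$ and four paths with fresh inner
points:
\begin{itemize}
\item a path from $g$ to $g'$ and a path from $g'$ to $g$, both spelling
$w_3$;
\item a path from $g$ to a new terminal point, spelling $3w$;
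\item a path from $g'$ to a new terminal point, spelling $34$.
\end{itemize}
Let $c,d$ be the $3$-successors of $g$, and $c',d'$ those of $g'$, where
$c,c'$ lie on the cycle. The $w$-successors of $c$ are $c',d'$, and those
of $c'$ are $c,d$. The only $w$-successor of $d$ is terminal, and $d'$
has none. It follows that $g\models\zeta$, $g'\models\zeta'$ and
$c'\models\eta_1\wedge\eta_2$.

We show $g\sqsubseteq g'$ by induction on formulas. Only $4$-edges leave
$c,d,c'$, so $c\sqsubseteq c'$ and $d\sqsubseteq c'$. This deals with
$\dia{3}\psi$. If $g\models[w_3]\neg\psi$, then $g'\not\models\psi$. By
the induction hypothesis $g\not\models\psi$, so
$g'\models[w_3]\neg\psi$.

\emph{Step 2}. For finite $D\geq12$ let $t_D$ be the root of the
unravelling of the above model from $g'$, cut off at depth $D-2$. Put
$t_\infty=g'$. All these points satisfy $\zeta'$, which has depth $9$.
For $i\in\{0,1,2\}$ and $12\le D\le\infty$ add new points $a(i,D)$ and
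$b(i,D)$, with edges
$$
a(i,D)\xrightarrow{\ 1\ }b(i,D)\xrightarrow{\ 2\ }t_D.
$$
Attach a fresh $\hh$-path of length $i$ to $a(i,D)$, and one of length
$\min(i,1)$ to $b(i,D)$. Define $a^*,b^*$ like
$a(2,\infty),b(2,\infty)$, but with $g$ in place of $g'$. We claim, for
finite $D,D',k$:
\begin{align}
&a(i,D)\sqsubseteq a(j,D')\text{ if }i\le j\text{ and }\lfloor
D/4\rfloor=\lfloor D'/4\rfloor, &&a(2,\infty)\sqsubseteq
a^*;\label{E:a}\\
&b(1,4k)\sqsubseteq b(2,4k-1)\text{ if }k\geq4, &&b^*\sqsubseteq
b(2,\infty).\label{E:b}
\end{align}

For \eqref{E:a}, note that only $1$-edges leave the points reached from
the $a$-points by positive powers of $w_1$. So, apart from $\lambda_1$
and $\lambda_2$, only the unravelling of the $w_1$-successor relation
matters. In this unravelling every non-leaf has two children, at least
one of which is a leaf. Its height is $\lfloor D/4\rfloor$ for $a(i,D)$,
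and is infinite for $a(2,\infty)$ and $a^*$. So the unravellings being
compared are isomorphic.

For \eqref{E:b}, all four points satisfy
$\lambda_1\wedge\neg\lambda_2$. Only $2$-edges leave the points reached
from them by positive powers of $w_2$, so only $\dia{w_2}p$ matters
there. By induction on formulas, truth at such points is monotone in the
length of the longest $w_2$-path. This length is $k-1$ for both
$b(1,4k)$ and $b(2,4k-1)$, and is infinite for both $b^*$ and
$b(2,\infty)$.

\emph{Step 3}. Add points with the following $\mm$-successors, where
$4\le k<\infty$:
$$
\begin{array}{ll@{\qquad}ll}
y_3: & a(0,12); & y'_3: & a(0,12);\\
y_k: & a(0,4k),\ a(2,4k-1); & y'_k: & a(0,4k),\ a(2,4k-1),\ a(1,4k);\\
y_\infty: & a(2,\infty); & y'_\infty: & a(2,\infty),\ a^*.
\end{array}
$$
Add also a point $y^*$ whose $\mm$-successors are all $a(1,4k)$ with
$3\le k<\infty$. Let the $\ee$-successors of a new point $z$ be the
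$y_k$, and let those of a new point $z'$ be $y^*$ and the $y'_k$, for
$3\le k\le\infty$.

Then $z\models\alpha$. Also $z'\models\beta$: the first conjunct is
witnessed by $y^*$, and the second by the points $a(0,12)$, $a(1,4k)$
and $a^*$.

We have $y_k\sqsubseteq y'_k$ for all $k$. Indeed, every
$\mm$-successor of $y'_k$ is $\sqsubseteq$-above one of $y_k$ by
\eqref{E:a}. Every $\mm1$-successor of $y_k'$ is $\sqsubseteq$-below one
of $y_k$ by \eqref{E:b}. The same holds for $\mm12$-successors, since
$g\sqsubseteq g'$. Hence every formula $\dia{\ee}\psi$ in $\LL(\MM_0)$
which is true at $z$ is true at $z'$.

It remains to treat $\mu_0$. Suppose that $\mu_0(\psi,\chi)$ is true at
$z$ and false at $z'$, where $\psi,\chi\in\LL(\MM_0)$. Let $C$ be the
extension of $\psi\wedge\neg\chi$. A point which lies
$\sqsubseteq$-between two points of $C$ belongs to $C$. Every $y_k$, and
hence every $y'_k$, has an $\mm$-successor in $C$. So $y^*$ has none,
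that is, no $a(1,4k)$ belongs to $C$.

The point $y_3$ gives $a(0,12)\in C$. Suppose that $a(0,4k)\in C$. By
\eqref{E:a},
$$
a(0,4k)\sqsubseteq a(1,4k)\sqsubseteq a(2,4k+3),
$$
so $a(2,4k+3)\notin C$. Then $y_{k+1}$ gives $a(0,4k+4)\in C$. By
induction, $a(2,4k+3)\notin C$ for all $k\geq3$. But when $4k+3$ exceeds
the depth of $\psi\wedge\neg\chi$, this formula has the same value at
$a(2,4k+3)$ and at $a(2,\infty)$. So $y_\infty$ has no $\mm$-successor
in $C$, a contradiction.
\end{proof}

We now pass from the pair $\alpha,\beta$ to a single invariant formula.
Take new letters $\oo$ and $\rr$. Let $\chi^\oo$ be the result of
replacing each of the seven old letters $s$ in $\chi$ by the word
$s\oo$. Let $\MM_1$ consist of all $\lambda^\oo$ with $\lambda\in\MM_0$,
together with the standard connectives
$$
[\rr]p,\qquad[\rr\oo]p,\qquad\dia{\oo}\top,\qquad[\oo s]p,\qquad
[\oo]\dia{s}p\qquad(s\text{ an old letter}).
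$$

\begin{lemma}\label{L:counter}
Some modal formula is invariant under weak $\MM_1$-asimulations but is
not definable in $\MM_1$.
\end{lemma}
\begin{proof}
Write $\alpha$ and $\beta$ using only $\wedge,\vee,\top,\bot$ and
one-letter boxes and diamonds. For formulas $\chi$ of this form define
$\chi^\dagger\in\LL(\MM_1)$. The translation commutes with the lattice
connectives, and
$$
([s]\chi)^\dagger=[\oo s]\chi^\dagger,\qquad
(\dia{s}\chi)^\dagger=[\oo]\dia{s}(\dia{\oo}\top\wedge\chi^\dagger).
$$
By induction, $\chi^\dagger$ implies $[\oo]\chi^\oo$. Put
$$
\varphi=[\rr]\bigl(\alpha^\dagger\vee(\beta^\dagger\wedge[\oo]p)\bigr).
$$

Let $A$ be a weak $\MM_1$-asimulation on some model. If each old letter
$s$ is reinterpreted as the $s\oo$-successor relation, then $A$ becomes
a weak $\MM_0$-asimulation. So, by Lemma \ref{L:sep}, the least
$A$-closed set $X$ containing $\alpha^\oo$ is disjoint from $\beta^\oo$.
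A point satisfying $\alpha^\dagger$ has all its $\oo$-successors in $X$,
and a point satisfying $\beta^\dagger$ has none there. Therefore the
extension of $\varphi$ is
$$
[\rr](\alpha^\dagger\vee\beta^\dagger)\cap[\rr\oo](X\cup p),
$$
which is $A$-closed. Thus $\varphi$ is invariant.

Now take $N,z,z'$ from Lemma \ref{L:insep}. Add a point $z''$ which has
the same successors as $z'$ and at which $p$ is true. For every point
$a$ add a point $\hat a$ with a single $\oo$-edge to $a$, and redirect
to $\hat a$ every edge with an old letter which ends in $a$. By
induction, $\hat a\models\chi^\dagger$ iff $\chi$ held at $a$ before the
redirection. Finally, add a point $n$ with $\rr$-edges to $\hat z$ and
$\hat z''$, and a point $n'$ with an $\rr$-edge to $\hat z'$. No atom is
true anywhere, except for $p$ at $z''$. Call this model $\hat N$.

We have $n\models\varphi$. Lemma \ref{L:sep}, applied to the identity
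relation, shows that $z'\not\models\alpha$ in $N$. Hence
$n'\not\models\varphi$. It remains to prove $n\sqsubseteq n'$ with
respect to $\MM_1$, and for this we examine $[\rr]p$ and $[\rr\oo]p$.

No connective with first letter $\oo$ evaluates an argument after just
one step. So $\hat z''$ and $\hat z'$ satisfy the same formulas of
$\LL(\MM_1)$, which deals with $[\rr]p$. No $\oo$- or $\rr$-edges leave
the points of $N$. So, by induction, on these points every formula of
$\LL(\MM_1)$ has the extension which some formula of $\LL(\MM_0)$ had in
$N$. Hence $z\sqsubseteq z'$ still holds, which deals with $[\rr\oo]p$.
\end{proof}

\section{The main results}\label{S:Main}

Recall that $\MM$ always contains $\wedge,\vee,\top,\bot$. It may be
infinite unless stated otherwise.

\begin{theorem}\label{T:main}
Let $\MM$ be a set of guarded connectives of arbitrary degrees. Assume
one of the following:
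\begin{enumerate}
\item $\MM$ is grounded, and $\varkappa$ is the class of all models or
of all finite models;
\item $\varkappa$ is the class of all serial models.
\end{enumerate}
Then a formula $\varphi(x)$ of the correspondence language is equivalent
over $\varkappa$ to a formula of $\LL(\MM)$ iff it is invariant under
weak $\MM$-asimulations over $\varkappa$.
\end{theorem}
\begin{proof}
We have already noted that the formulas of $\LL(\MM)$ are invariant. Let
$\varphi$ be invariant over $\varkappa$. Bisimilarity on a disjoint
union is a weak $\MM$-asimulation, by its symmetry and Lemma
\ref{L:cond}.1. So, by Lemma \ref{L:vB}, we may assume that $\varphi$ is
a modal formula. Let $d$ be its depth and $\Theta$ its vocabulary.

Consider the first case. Up to bisimilarity there are only finitely many
trees $T_d(M,a)$, and each is bisimilar to a finite tree. Choose a
finite set of finite representatives. Let $S,S'$ be representatives with
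$S\models\varphi$ and $S'\not\models\varphi$. By Lemma \ref{L:finite},
$\sqsubseteq$ is a weak asimulation between them, so it does not relate
the root of $S$ to the root of $S'$. Choose $\psi_{SS'}\in\LL(\MM)$ true
in $S$ and false in $S'$, and put
$$
\psi=\bigvee_{S\models\varphi}\ \bigwedge_{S'\not\models\varphi}\psi_{SS'}.
$$
Then $\psi$ agrees with $\varphi$ on all trees $T_d(M,a)$. By Lemma
\ref{L:trunc}.1,
$$
M,a\models\varphi\iff T_d(M,a)\models\varphi\iff
T_d(M,a)\models\psi\iff M,a\models\psi^d.
$$
Since $\MM$ is grounded, $\psi^d$ is definable in $\MM$.

In the second case use the models $T^*_d(M,a)$ for serial $M$. These too
fall into finitely many bisimilarity classes, each with a finite serial
representative. The same argument and Lemma \ref{L:trunc}.2 show that
$\varphi$ is equivalent over $\varkappa$ to some
$\psi^{*d}\in\LL(\MM)$.
\end{proof}

In view of Example \ref{Ex:ground}, this removes the requirement of
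regularity.

\begin{corollary}\label{C:two}
Let all members of $\MM$ have degree at most $2$, and let those of
degree $2$ have non-constant cores. Then weak $\MM$-asimulations
characterize $\LL(\MM)$, both over all models and over finite models.
\end{corollary}

We turn to the asimulations of \cite{Ol}. Let $st(\MM)$ consist of the
standard and the nullary members of $\MM$ and the stumps of all members
of $\MM$. If $\MM$ has a non-monotone member of degree $0$, we also
include $Q_1Q_2p$ for every $Q_1Q_2f\in\MM$ with $f$ non-constant. Thus
$st(\MM)$ is a grounded set of standard and nullary connectives. Part 1
of the next theorem contains Theorem 1 of \cite{Ol}, and Part 2 is a
converse to it.

\begin{theorem}\label{T:old}
\begin{enumerate}
\item If $\MM$ is a grounded set of standard and nullary connectives,
then $\MM$-asimulations characterize $\LL(\MM)$, both over all models
and over finite models.
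\item If $\MM$ is finite and $\MM$-asimulations characterize $\LL(\MM)$,
then $\MM$ is grounded, and the same formulas are definable in $\MM$ and
in $st(\MM)$.
\end{enumerate}
Thus, up to equivalence, a fragment is characterized by the asimulations
of some finite set which generates it iff it is generated by a finite
grounded set of standard and nullary connectives.
\end{theorem}
\begin{proof}
(Part 1) By Lemmas \ref{L:sound} and \ref{L:upgrade}, asimulations and
weak asimulations have the same invariant formulas. Apply Theorem
\ref{T:main}.

(Part 2) The sets $\top$ and $\bot$ are closed under every relation. So,
by Lemma \ref{L:cond}.1, the stumps of the members of $\MM$ are
invariant, and hence definable. Thus $\MM$ is grounded. If $\MM$ has a
non-monotone member of degree $0$, then negation is definable in both
$\MM$ and $st(\MM)$. In that case $Q_1Q_2f$ and $Q_1Q_2p$ are
interdefinable for non-constant $f$, by Lemma \ref{L:bool}.1. Hence all
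members of $st(\MM)$ are definable in $\MM$.

Conversely, we show by induction on the length $m$ of $\mu\in\MM$ that
$\mu$ is definable in $st(\MM)$. Let $n$ bound the arities in $\MM$. We
assume that $\mu$ begins with a box; the other case is dual. By what we
have said, only two cases need an argument. In each we find a formula
$[u]\dia{v}\xi$ of depth $m$ which has a substitution instance equivalent
to $\mu$, and to which Lemma \ref{L:cut} applies with $|uv_1|<m$.

\emph{Case 1}. $\mu=[u]\dia{v}\nu(\bar p)$ has degree at least $3$ and a
non-constant core. Put $\xi=\nu(\bar p)\vee\nu(\bar q)$ with fresh atoms
$\bar q$. For every asimulation, $\xi$ is $A_2$-closed by Lemma
\ref{L:sound}. So $[u]\dia{v}\xi$ is invariant by Lemma \ref{L:cond}.1,
and hence definable.

We check the hypothesis of Lemma \ref{L:cut}. Write $\nu=[r]\nu'$ with
$r$ a letter. Both $\nu'(\bar p)\wedge\neg\nu'(\bar q)$ and $\nu'(\bar
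q)\wedge\neg\nu'(\bar p)$ are satisfiable, on single paths, because the
core is non-constant. Let $c_1,c_2$ satisfy them. Add points
$a_1,a_2,a_3$ with outgoing $r$-edges only, and with successor sets
$\{c_1\}$, $\{c_2\}$ and $\{c_1,c_2\}$. Then $\xi$ is true at $a_1$ and
$a_2$ and false at $a_3$, which is impossible for a formula $[s]\chi$.
Also, $\xi$ is true at a point without successors, which is impossible
for $\dia{s}\chi$. So Lemma \ref{L:cut} applies, and
$|uv_1|\le|uv|<m$.

\emph{Case 2}. $\mu=[u]\dia{v}f(\bar p)$ with $f$ an $FTF$-function, and
all members of $\MM$ of degree $0$ are monotone. Put $\xi=f(\bar
p)\oplus q_1\oplus\cdots\oplus q_{n+1}$, where $\oplus$ is addition
modulo $2$ and the atoms $q_i$ are fresh. The base relation of $\mu$ is
$A\cap A^{-1}$, and $\xi$ is closed under it. So again $[u]\dia{v}\xi$ is
invariant, and hence definable.

Consider one-point models without edges. On these, $\xi$ is not
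constant, while all formulas $[s]\chi$ and $\dia{s}\chi$ are. So Lemma
\ref{L:cut} applies. On these models the formulas of $\LL(\MM)$ are
monotone functions of the atoms. Fix $\bar p$ and make
$q_1,\ldots,q_{n+1}$ true one after another. Then $\xi$ changes its
value $n+1$ times, whereas $g(\bar\psi)$ changes its value at most $n$
times. So $v_2$ is non-empty, and $|uv_1|<m$.

In both cases the formulas $[u]\dia{v_1}g(\bar p)$ and $\dia{v_2}\xi$
have depth less than $m$. By Corollary \ref{C:short} and the induction
hypothesis, the first is definable in $st(\MM)$, and the second is
equivalent to $g(\bar\chi)$ with $\bar\chi$ in $\LL(st(\MM))$. Hence
$[u]\dia{v}\xi\equiv[u]\dia{v_1}g(\bar\chi)$ is definable in $st(\MM)$,
and so is $\mu$.
\end{proof}

The next corollary confirms the conjecture of \cite{Ol} in a strong
form.

\begin{corollary}\label{C:single}
Let $\MM=\{\wedge,\vee,\top,\bot,\mu\}$. Then $\MM$-asimulations
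characterize $\LL(\MM)$ iff $\mu$ is standard.
\end{corollary}
\begin{proof}
If $\mu$ is standard, use Theorem \ref{T:old}.1. Let $\mu$ be
non-standard. We show that the conclusion of Theorem \ref{T:old}.2
fails.

Suppose that the core of $\mu$ is non-constant. Then $st(\MM)$ has only
lattice and nullary connectives. So the value of a formula of
$\LL(st(\MM))$ at a point does not depend on the atoms at other points,
whereas the value of $\mu$ does.

Suppose that $\mu$ is nullary, say $\mu=[u_1]\nu$ with $\nu=Q_2\ldots
Q_kf$ and $k\geq 2$; the other case is dual. If the stump $[u_1]\bot$
were definable, then substituting $\bot$ for all atoms would show it to
be equivalent to $\top$, $\bot$ or $\mu$. The first two are impossible.
So is the third, because $\nu$ is satisfiable: take a path spelling
$u_2\ldots u_k$, and remove its last edge if $f$ is $\bot$.
\end{proof}

Finally, the hypotheses of Theorem \ref{T:main} and Corollary
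\ref{C:two} cannot be removed by a further change of the notion of
asimulation.

\begin{theorem}\label{T:counter}
There are finite sets $\MM_1,\MM_2$ of guarded connectives, containing
$\wedge,\vee,\top,\bot$, such that:
\begin{enumerate}
\item all members of $\MM_1$ have degree at most $2$;
\item all members of $\MM_2$ have degree at most $3$, and only $\top$
and $\bot$ are nullary;
\item for $i=1,2$, no structural class of relations for $\MM_i$
characterizes $\LL(\MM_i)$, either over all models or over finite
models.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\MM_1$ and $\varphi$ from Lemma \ref{L:counter}. Let $\nn$ be a
new letter. Obtain $\MM_2$ from $\MM_1$ by replacing, in each nullary
connective of positive degree, the core $\top$ by $[\nn]p$ and the core
$\bot$ by $\dia{\nn}p$. The old connectives are recovered by
substituting constants for $p$. So every weak $\MM_2$-asimulation is a
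weak $\MM_1$-asimulation, and $\varphi$ is invariant under it. The model
$\hat N$ has no $\nn$-edges, so there the new connectives act exactly as
the old ones do. Hence $\varphi$ is not definable in $\MM_2$ either.

By Lemma \ref{L:max}, $\varphi$ is invariant under every structural
class for $\MM_i$. By the finite model property of modal logic, it is
not equivalent to a formula of $\LL(\MM_i)$ even over finite models.
\end{proof}

\section{Conclusion}\label{S:Con}

The restriction to standard connectives in \cite{Ol} is forced by the
back-and-forth conditions used there, up to nullary connectives. Weak
asimulations remove the restriction, and by Lemma \ref{L:upgrade} they
give the same notion of invariance for standard fragments. The price is
that their definition quantifies over sets of points.

There is a second price. Theorem \ref{T:main} does not relativize to
arbitrary first-order definable classes of models. Remove $\eta_1^\oo$
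and $\eta_2^\oo$ from $\MM_1$. The remaining set is grounded by Example
\ref{Ex:ground}. Over the models in which two fresh atoms have the same
extensions as $\eta_1^\oo$ and $\eta_2^\oo$, this set has the same weak
asimulations and the same definable formulas as $\MM_1$. So the formula
of Lemma \ref{L:counter} is invariant but not definable over this class.

Theorem \ref{T:counter} concerns structural classes only. It does not
exclude parametrized characterizations in the style of \cite{Ol13},
where the relations depend on a bound on the depth of formulas.

Two questions remain. We do not claim that groundedness is necessary for
an individual fragment to be characterized by weak asimulations, and we
do not know whether the finite sets with this property can be recognized
effectively. We also do not know whether there is a counterexample which
contains classical negation.

\end{document}
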